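\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\qedsymbol}{Q.E.D.}

\begin{document}

\title[Local rigidity of Thurston's hyperbolic sphere packings]
{A short proof of the local rigidity of Thurston's hyperbolic sphere packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that Thurston's hyperbolic sphere packings on a closed triangulated 3-manifold are locally rigid for the combinatorial Ricci curvature and, under a curvature sign condition, for the combinatorial scalar curvature.
These theorems are due to He, Xu and Zheng for special weights, and to Xu and Zheng for all non-obtuse weights.
The proof rests on a pairwise cancellation among the 24 orderings of the vertices of a tetrahedron and on a completion of squares.
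It covers all non-obtuse weights, as well as obtuse weights satisfying Zhou's condition.
\end{abstract}

\maketitle

\section{Introduction}

Thurston's sphere packings carry the circle packings of \cite{T} from surfaces to 3-manifolds.
The tangential case was introduced by Cooper and Rivin \cite{CR}, and its rigidity was studied further in \cite{G1,R,X1}.
For intersecting spheres, local rigidity was obtained by He and Xu \cite{HX} in Euclidean geometry, using the variational formulas of Glickenstein \cite{G2}, and by He, Xu and Zheng \cite{HXZ} in hyperbolic geometry.
Both papers restrict the intersection angles, and Xu and Zheng \cite{XZ} have recently treated all non-obtuse angles in both geometries.
The purpose of this paper is to give a simpler proof of the hyperbolic theorems.

Let $(M,\mathcal{T})$ be a triangulated connected closed 3-manifold, with vertex set $V$, edge set $E$, face set $F$ and set of tetrahedra $T$.
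Simplices are written $i$, $\{ij\}$, $\{ijk\}$ and $\sigma=\{ijkh\}$.
A weight is a map $\Phi:E\to[0,\pi)$, and we put $\eta_{ij}=\cos\Phi_{ij}\in(-1,1]$.

\begin{definition}
A map $r:V\to(0,+\infty)$ is a Thurston's hyperbolic sphere packing metric on $(M,\mathcal{T},\Phi)$ if, for every $\sigma\in T$, the numbers $l_{ij}>0$ given by
\begin{equation}\label{length}
\cosh l_{ij}=\cosh r_i\cosh r_j+\eta_{ij}\sinh r_i\sinh r_j,\qquad \{ij\}\subset\sigma,
\end{equation}
are the edge lengths of a non-degenerate hyperbolic tetrahedron.
The set of these metrics is denoted by $\Omega$.
\end{definition}

\begin{definition}
For $r\in\Omega$, let $\beta_{ij}^\sigma$ be the dihedral angle of $\sigma$ at $\{ij\}$.
Let $\theta_{ij}$ be the angle facing the side $r_j$ in the hyperbolic triangle with sides $r_i,r_j,l_{ij}$, with $\theta_{ij}=0$ if $\Phi_{ij}=0$.
The combinatorial Ricci curvature and the combinatorial scalar curvature are, respectively,
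\[
K_{ij}=2\pi-\sum_{\sigma\supset\{ij\}}\beta^\sigma_{ij},
\qquad
K_i=\sum_{j\sim i}K_{ij}\cos\theta_{ij}.
\]
\end{definition}

Our only assumption on the weight is
\begin{equation}\label{Z}
\eta_{ij}+\eta_{ik}\eta_{jk}\ge0
\quad\text{for all $i,j,k$ with $\{ijk\}\in F$}.
\end{equation}
This condition comes from Zhou's work on circle patterns \cite{Z}; see also \cite{X2}.
\emph{It holds for every weight $\Phi:E\to[0,\frac{\pi}{2}]$.}
The main result is the following local rigidity.

\begin{theorem}\label{scalar}
Let $\Phi$ satisfy \eqref{Z}, and let $\overline r\in\Omega$ satisfy $K_{ij}(\overline r)\sin^2\Phi_{ij}\ge0$ on every edge.
Then the map $r\mapsto(K_i)_{i\in V}$ is injective on a neighborhood of $\overline r$.
\end{theorem}

For the combinatorial Ricci curvature, no sign condition is needed.

\begin{theorem}\label{ricci}
Let $\Phi$ satisfy \eqref{Z}.
Then the map $r\mapsto(K_{ij})_{\{ij\}\in E}$ is an immersion of $\Omega$, and hence is injective on a neighborhood of each $\overline r\in\Omega$.
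In particular, every deformation in $\Omega$ that preserves all the $K_{ij}$ is constant.
\end{theorem}

\begin{remark}
The rigidity theorems of \cite{HXZ}, including the generalizations in Section 4 there, concern particular weights with values in $[0,\frac{\pi}{2}]$, such as constant weights and weights whose sum over each face exceeds $\pi$.
They are therefore contained in Theorems \ref{scalar} and \ref{ricci}, as is the hyperbolic part of \cite[Theorem 1.1]{XZ}.
\end{remark}

As in \cite{HXZ,XZ}, both theorems come from the inequality $\sum\delta l_{ij}\,\delta\beta_{ij}<0$ on a single tetrahedron.
Its proof has two steps, and we shorten both.

The first step is to write this sum as a combination of six positive semidefinite forms, one for each edge.
The formula is \cite[Theorem 3.6]{HXZ}, where it is obtained by several pages of computation with block inverses and cofactors, and it is quoted in \cite{XZ}.
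We obtain it by pairing the orderings $(i,j,k,h)$ and $(i,k,j,h)$ of the vertices.
This device is modeled on the classical proof that mixed volumes of polytopes are symmetric \cite[Section 5.1]{S}.

The second step deals with the fact that the six coefficients need not be nonnegative.
For constant weights, \cite{HXZ} uses the connectedness of the admissible space and a computer check of a polynomial with 16160 terms.
Xu and Zheng \cite{XZ} construct a signed dual and a clipped convex dual in Minkowski space, and compare them through flux and area identities.
Their result \cite[Theorem 4.7]{XZ} expresses the form as a combination with nonnegative coefficients plus two squares for each face.
We borrow from them the idea of splitting off these two squares.
We show that it suffices to split off one explicit multiple of them, for at most one face, after which the signs can be read off directly.
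No dual cells, areas, volumes or connectedness arguments are used, and no result of \cite{HXZ,XZ} is assumed.

Section \ref{sec2} proves the inequality for a tetrahedron.
Section \ref{sec3} deduces Theorems \ref{scalar} and \ref{ricci}.

\section{Variations for a single tetrahedron}\label{sec2}

In this section $\sigma=\{1234\}$ is a non-degenerate tetrahedron with edge lengths \eqref{length}.
Unless stated otherwise, $(i,j,k,h)$ is any ordering of its vertices.

\subsection{Variations of edge lengths and dihedral angles}

We use the hyperboloid model in $\mathbb{R}^{3,1}$, with inner product $\langle\cdot,\cdot\rangle$ of signature $(-,+,+,+)$.
The vertices $p_1,\dots,p_4$ of $\sigma$ form a basis.
Let $n_i$ be the inward unit normal of the face opposite $p_i$. Then
\begin{gather*}
\langle n_i,p_j\rangle=0,\qquad d_i:=\langle n_i,p_i\rangle>0,\\
\langle p_i,p_j\rangle=-\cosh l_{ij},\qquad \langle n_k,n_h\rangle=-\cos\beta_{ij},
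\end{gather*}
where $0<\beta_{ij}<\pi$.
Put $l_{ii}=0$.
Non-degeneracy means that the matrix $(-\cosh l_{ij})$ has signature $(-,+,+,+)$, and the inverse of this matrix is the Gram matrix of the vectors $n_i/d_i$.
Hence $\Omega$ is open, and the dihedral angles are smooth functions of the edge lengths.

We use two sets of coordinates for a vector $x\in\mathbb{R}^{3,1}$,
\[
x_i=-\langle x,p_i\rangle,\qquad \hat x_i=\langle x,n_i\rangle,
\]
and attach to each edge two symmetric bilinear forms,
\begin{align*}
L_{ij}(x,y)&=\frac{\cosh l_{ij}\,(x_iy_i+x_jy_j)-x_iy_j-x_jy_i}{\sinh l_{ij}},\\
B_{ij}(x,y)&=\frac{\cos\beta_{ij}\,(\hat x_k\hat y_k+\hat x_h\hat y_h)+\hat x_k\hat y_h+\hat x_h\hat y_k}{\sin\beta_{ij}}.
\end{align*}
Given a variation $\delta r\in\mathbb{R}^4$ of the radii, define vectors $c,w\in\mathbb{R}^{3,1}$ by
\[
c_i=\cosh r_i,\qquad w_i=\frac{\delta r_i}{\sinh r_i}\qquad(1\le i\le4).
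\]

\begin{lemma}\label{first}
We have $\delta l_{ij}=L_{ij}(w,c)$ and $\delta\beta_{ij}=-B_{ij}(w,c)$.
\end{lemma}

\begin{proof}
By \eqref{length} and the hyperbolic cosine law,
\begin{equation}\label{dl}
\frac{\partial l_{ij}}{\partial r_i}
=\frac{c_i\cosh l_{ij}-c_j}{\sinh r_i\sinh l_{ij}}=\cos\theta_{ij}.
\end{equation}
This gives the first formula.

Consider the linear map $A_tx=x+t\langle x,c\rangle w$, whose adjoint is $A_t^*x=x+t\langle x,w\rangle c$.
For small $t$, the vectors
\[
p_i(t)=A_tp_i=p_i-tc_iw,\qquad
n_i(t)=(A_t^*)^{-1}n_i=n_i-t\hat w_ic+O(t^2)
\]
are positive multiples of the vertices and inward normals of a tetrahedron.
Its lengths and angles are given by
\begin{align*}
\cosh l_{ij}(t)&=\frac{-\langle p_i(t),p_j(t)\rangle}{\sqrt{\langle p_i(t),p_i(t)\rangle\langle p_j(t),p_j(t)\rangle}}
=\frac{\cosh l_{ij}-t(c_iw_j+c_jw_i)}{1-t(c_iw_i+c_jw_j)}+O(t^2),\\
\cos\beta_{ij}(t)&=\frac{-\langle n_k(t),n_h(t)\rangle}{\sqrt{\langle n_k(t),n_k(t)\rangle\langle n_h(t),n_h(t)\rangle}}
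=\frac{\cos\beta_{ij}+t(\hat c_k\hat w_h+\hat c_h\hat w_k)}{1-t(\hat c_k\hat w_k+\hat c_h\hat w_h)}+O(t^2).
\end{align*}
The first line shows that $l_{ij}'(0)=L_{ij}(w,c)=\delta l_{ij}$ on all six edges.
Therefore $\delta\beta_{ij}=\beta_{ij}'(0)$, which is $-B_{ij}(w,c)$ by the second line.
\end{proof}

\subsection{An identity for the variations}

Set
\[
e_{ij}=\frac{p_j-\cosh l_{ij}\,p_i}{\sinh l_{ij}},\qquad
f_{kh}=\frac{n_k+\cos\beta_{ij}\,n_h}{\sin\beta_{ij}}.
\]
Then $(p_i,e_{ij},f_{kh},n_h)$ is an orthonormal basis of $\mathbb{R}^{3,1}$.
In this basis, the matrix of $(p_i,p_j,p_k,p_h)$ is triangular, with positive diagonal entries $1$, $\sinh l_{ij}$, $d_k/\sin\beta_{ij}$, $d_h$.
So the two bases have the same orientation, and the product of these four entries is $|\det(p_1,\dots,p_4)|$.
The latter fact is the sine law
\begin{equation}\label{sine}
\frac{\sin\beta_{ij}}{\sinh l_{ij}}=\frac{\rho}{d_id_j},
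\qquad \rho=\frac{d_1d_2d_3d_4}{|\det(p_1,\dots,p_4)|}>0.
\end{equation}

\begin{lemma}\label{exchange}
We have $\displaystyle-\sum_{i<j}\delta l_{ij}\,\delta\beta_{ij}=\sum_{i<j}L_{ij}(w,w)B_{ij}(c,c)$.
\end{lemma}

\begin{proof}
The definitions of $L_{ij}$ and $B_{ij}$ can be written as
\[
L_{ij}(x,y)=x_i\langle y,e_{ij}\rangle+x_j\langle y,e_{ji}\rangle,\qquad
B_{ij}(x,y)=\langle x,f_{kh}\rangle\hat y_h+\langle x,f_{hk}\rangle\hat y_k.
\]
Multiplying out gives a sum over the 24 orderings,
\begin{multline*}
\sum_{i<j}\big[L_{ij}(w,c)B_{ij}(w,c)-L_{ij}(w,w)B_{ij}(c,c)\big]\\
=\sum_{(i,j,k,h)}w_i\,\hat c_h\,
\det\begin{pmatrix}
\langle c,e_{ij}\rangle&\langle c,f_{kh}\rangle\\
\langle w,e_{ij}\rangle&\langle w,f_{kh}\rangle
\end{pmatrix}.
\end{multline*}
The orderings $(i,j,k,h)$ and $(i,k,j,h)$ have opposite parity.
Thus $(e_{ij},f_{kh})$ and $(e_{ik},f_{jh})$ are oppositely oriented orthonormal bases of the same Euclidean plane $\{p_i,n_h\}^\perp$, and the two corresponding terms cancel.
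So the sum is zero, and Lemma \ref{first} completes the proof.
\end{proof}

\subsection{Negative definiteness}

Put
\[
b_{kh}=\hat c_k+\cos\beta_{ij}\,\hat c_h .
\]
Note that $b_{kh}\ne b_{hk}$ in general.
Condition \eqref{Z} is used only in the next lemma, whose determinant also appears in \cite{HXZ,XZ}.

\begin{lemma}\label{face}
Assume \eqref{Z}.
For each $h$, the three numbers $b_{ih},b_{jh},b_{kh}$ are nonnegative, and at most one of them is zero.
\end{lemma}

\begin{proof}
The vector $c-\hat c_hn_h$ is orthogonal to $n_h$, so we can write
\[
c-\hat c_hn_h=\sum_{m\in\{i,j,k\}}\xi_m\frac{p_m}{\sinh r_m}.
\]
Pairing with $n_k$ gives $b_{kh}=\xi_kd_k/\sinh r_k$, so $b_{kh}$ has the sign of $\xi_k$.
Pairing with the three vectors $-p_m/\sinh r_m$ and using \eqref{length} gives $N\xi=\kappa$, where $\kappa_m=\coth r_m$ and
\[
N=\kappa\kappa^T+\begin{pmatrix}-1&\eta_{ij}&\eta_{ik}\\ \eta_{ij}&-1&\eta_{jk}\\ \eta_{ik}&\eta_{jk}&-1\end{pmatrix}.
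\]
As $-N$ is a Gram matrix of signature $(-,+,+)$, we have $\det N>0$.
Apply Cramer's rule, and use the column $\kappa$ to remove the multiples of $\kappa$ from the other two columns. This gives
\begin{align*}
\xi_k\det N&=\det\begin{pmatrix}-1&\eta_{ij}&\kappa_i\\ \eta_{ij}&-1&\kappa_j\\ \eta_{ik}&\eta_{jk}&\kappa_k\end{pmatrix}\\
&=(\eta_{ik}+\eta_{ij}\eta_{jk})\kappa_i+(\eta_{jk}+\eta_{ij}\eta_{ik})\kappa_j+(1-\eta_{ij}^2)\kappa_k\ge0.
\end{align*}
If $\xi_k=0$, then $\eta_{ij}=1$ and $\eta_{ik}+\eta_{jk}=0$.
Since $\eta>-1$, both $\eta_{ik}$ and $\eta_{jk}$ then lie in $(-1,1)$, and the same formula with the indices permuted gives $\xi_i,\xi_j>0$.
\end{proof}

The following theorem says that the matrix called $\Lambda_\sigma$ in \cite{HXZ} is negative definite.

\begin{theorem}\label{negative}
Assume \eqref{Z}. Then $\sum_{i<j}\delta l_{ij}\,\delta\beta_{ij}<0$ for every nonzero $\delta r\in\mathbb{R}^4$.
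\end{theorem}

\begin{proof}
Set
\[
\omega_{ij}=\frac{B_{ij}(c,c)}{\sin\beta_{ij}},\qquad q_{ij}=\sin\beta_{ij}\,L_{ij}(w,w).
\]
By Lemma \ref{exchange}, we must show that $Q=\sum_{i<j}\omega_{ij}q_{ij}$ is positive when $w\ne0$.
Since $\cosh l_{ij}>1$, we have $q_{ij}\ge0$, with equality only if $w_i=w_j=0$.
By definition,
\begin{equation}\label{om}
\omega_{ij}\sin^2\beta_{ij}
=2\hat c_k\hat c_h+\cos\beta_{ij}\,(\hat c_k^2+\hat c_h^2)
=\hat c_hb_{kh}+\hat c_kb_{hk}.
\end{equation}

\noindent\textbf{Case 1:} $\hat c_1,\dots,\hat c_4\ge0$.

All $\omega_{ij}$ are nonnegative by \eqref{om} and Lemma \ref{face}.
Choose $i$ with $w_i\ne0$.
Some $h\ne i$ has $\hat c_h>0$, for otherwise $b_{jh}=b_{kh}=0$, against Lemma \ref{face}.
By the same lemma, the remaining vertices $j,k$ can be labeled so that $b_{kh}>0$.
Then $Q\ge\omega_{ij}q_{ij}>0$.

\smallskip
\noindent\textbf{Case 2:} one of these numbers is negative, say $\hat c_4=-\tau<0$.

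Put $\gamma_m=-\langle n_m,n_4\rangle$ and $a_m=\gamma_m/d_m$ for $1\le m\le4$, so that $\gamma_4=-1$.
Pairing with each normal shows that $\sum_ma_mp_m=-n_4$. Hence
\[
\sum_ma_m\cosh l_{im}=\langle p_i,n_4\rangle,\qquad \sum_ma_mw_m=\hat w_4 .
\]
Together with \eqref{sine}, this gives
\[
\sum_{i<j}\gamma_i\gamma_jq_{ij}
=\rho\sum_{i,m=1}^4a_ia_m\big(\cosh l_{im}\,w_i^2-w_iw_m\big)
=-\rho\,(w_4^2+\hat w_4^2).
\]
Therefore, for every real number $\mu$,
\begin{equation}\label{squares}
Q=\sum_{i<j}(\omega_{ij}+\mu\gamma_i\gamma_j)\,q_{ij}+\mu\rho\,(w_4^2+\hat w_4^2).
\end{equation}

We now choose $\mu>0$ so that all six coefficients are nonnegative.
For the rest of the proof let $\{i,j,k\}=\{1,2,3\}$, so that $\gamma_k=\cos\beta_{ij}$.
By Lemma \ref{face},
\[
b_{k4}=\hat c_k-\gamma_k\tau\ge0,\qquad b_{4k}=\gamma_k\hat c_k-\tau\ge0.
\]
The sum of these inequalities is $(1+\gamma_k)(\hat c_k-\tau)\ge0$, so $\hat c_k>0$.
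The second one then gives $\gamma_k>0$ and $\hat c_k\ge\tau/\gamma_k$.
Take
\[
\mu=\frac{\tau^2}{\gamma_1\gamma_2\gamma_3}>0.
\]
Expanding $b_{4k}^2$ and $b_{jk}b_{kj}$ and comparing with \eqref{om}, we find
\begin{align}
\omega_{ij}+\mu\gamma_i\gamma_j&=\omega_{ij}+\frac{\tau^2}{\gamma_k}
=\frac{b_{4k}^2}{\gamma_k\sin^2\beta_{ij}}\ge0,\label{base}\\
\omega_{i4}+\mu\gamma_i\gamma_4&=\omega_{i4}-\frac{\tau^2}{\gamma_j\gamma_k}
\ge\omega_{i4}-\hat c_j\hat c_k
=\frac{b_{jk}b_{kj}}{\sin^2\beta_{i4}}\ge0.\label{side}
\end{align}
So every term of \eqref{squares} is nonnegative.

Suppose that $Q=0$. Then $w_4=0$, so $w_i\ne0$ for some $i\le3$, and the coefficients of $q_{ij},q_{ik},q_{i4}$ in \eqref{squares} must vanish.
By \eqref{base}, $b_{4k}=b_{4j}=0$.
Lemma \ref{face} then gives $b_{jk}>0$ and $b_{kj}>0$, so the coefficient of $q_{i4}$ is positive by \eqref{side}.
This contradiction shows that $Q>0$.
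\end{proof}

\section{Rigidity of the sphere packing metrics}\label{sec3}

Let $\overline r\in\Omega$, and let $\delta r\in\mathbb{R}^V$ be a nonzero variation at $\overline r$.
It is nonzero on at least one tetrahedron, so Theorem \ref{negative} gives
\begin{equation}\label{global}
\sum_{\{ij\}\in E}\delta l_{ij}\,\delta K_{ij}
=-\sum_{\sigma\in T}\sum_{\{ij\}\subset\sigma}\delta l_{ij}\,\delta\beta^\sigma_{ij}>0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{scalar}]
By \eqref{dl}, $K_i=\sum_{j\sim i}K_{ij}\,\partial l_{ij}/\partial r_i$.
Differentiating at $\overline r$ gives
\begin{equation}\label{hess}
\sum_{i\in V}\delta r_i\,\delta K_i
=\sum_{\{ij\}\in E}\delta l_{ij}\,\delta K_{ij}
+\sum_{\{ij\}\in E}K_{ij}(\overline r)\,\mathrm{Hess}_r\,l_{ij}(\delta r,\delta r).
\end{equation}
We claim that each term of the last sum is nonnegative.
If $\Phi_{ij}=0$, then $l_{ij}=r_i+r_j$ and the term vanishes.
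Otherwise $K_{ij}(\overline r)\ge0$.
By \eqref{length}, $l_{ij}$ is the distance between the points at distances $r_i$ and $r_j$ along two fixed rays in $\mathbb{H}^2$ that leave a common point at angle $\pi-\Phi_{ij}$.
The distance between two points moving at constant speeds along geodesics of $\mathbb{H}^2$ is a convex function of time \cite[Proposition II.2.2]{BH}.
So $l_{ij}$ is convex in $(r_i,r_j)$, and the claim follows.

By \eqref{global} and \eqref{hess}, $\sum_i\delta r_i\,\delta K_i>0$ for all $\delta r\neq0$.
Thus the differential of $r\mapsto(K_i)_{i\in V}$ at $\overline r$ is invertible, and the inverse function theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ricci}]
By \eqref{global}, $\delta r\ne0$ implies $\delta K_{ij}\neq0$ for some edge.
So $r\mapsto(K_{ij})_{\{ij\}\in E}$ is an immersion, and an immersion is locally injective.
A continuous path in $\Omega$ along which all the $K_{ij}$ are constant is therefore locally constant, and hence constant.
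\end{proof}

\end{document}
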